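\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Ch}{Ch}
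\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\ND}{ND}

\begin{document}

\title[Ricci bounds for dimensions at most one]{Synthetic Ricci bounds and convergence of energy for effective dimensions at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a curvature-dimension condition on metric measure spaces for every dimension parameter $N<1$, and for $N=1$ with curvature bound zero. It agrees with $\Ric_N\ge K$ on closed weighted manifolds and is stable under concentration. For $N<1$ we prove that the Dirichlet energies of concentrating weighted manifolds with $\Ric_N\ge K$ Mosco converge to the Cheeger energy of the limit, which is therefore infinitesimally Hilbertian. No bound on dimensions, diameters or potentials is assumed. In contrast, for each $n\ge3$ and $\ep>0$, every metric probability space is a limit of weighted $n$-manifolds with $\Ric_1\ge-\ep$.
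\end{abstract}

\maketitle

\section{Introduction}
An \emph{mm-space} is a complete separable metric space $X$ with a Borel probability measure $\mu_X$ of full support. By a \emph{weighted manifold} we mean, unless stated otherwise, a closed connected Riemannian manifold $(M,g)$ of dimension $n\ge2$ with a probability measure $e^{-V}\vol_g$, where $V$ is smooth. Its weighted Ricci curvature with effective dimension $N\ne n$ is
\[
\Ric_N:=\Ric_g+\Hess V+\frac{dV\otimes dV}{n-N}.
\]
Lott--Villani \cite{LV} and Sturm \cite{St} extended the bound $\Ric_N\ge K$ for $N\in[n,\infty]$ to mm-spaces, as the $\CD(K,N)$ condition. Ohta did the same for $N<0$ \cite{Oh1} and for $N=0$ \cite{Oh2}.

A basic requirement for such a condition is that it survive limits. We work with Gromov's concentration topology \cite{Gr,Sh}. It is weaker than the measured Gromov--Hausdorff topology and the topology of the box distance $\Box$, and it is suited to sequences of unbounded dimension. For $N=\infty$, both the curvature bound and the Riemannian character of the spaces are preserved.

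\begin{thm}[\cite{FS,KOS,OY}]\label{known1}
A concentration limit of $\CD(K,\infty)$ spaces is a $\CD(K,\infty)$ space. If the spaces are infinitesimally Hilbertian, so is the limit.
\end{thm}

The second assertion rests on the convergence of Cheeger energies; see also \cite{GMS,GV}. For negative $N$, Magnabosco--Rigoni--Sosa \cite{MRS} proved stability of the curvature bound under a measured Gromov type convergence, and Oshima obtained the following.

\begin{thm}[\cite{Os}]\label{known2}
Let $N<0$. A concentration limit of $\CD(K,N)$ spaces $X_k$ is a $\CD(K,N)$ space, provided that $K\ge0$ or $\limsup_k\diam X_k<\pi/\sqrt{-K}$.
\end{thm}

On manifolds, comparison geometry reaches further. E.~Milman's isoperimetric inequalities \cite{Mi} and Klartag's needle decomposition \cite{Kl} hold for all $N<1$. Wylie's splitting theorem \cite{Wy2} and the comparison theorems of Wylie--Yeroshkin \cite{WY} hold up to $N=1$. This leaves two problems.

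The first is to find a stable synthetic condition for $0<N\le1$. The usual displacement convexity is not available there. For example, the model measure $t^{N-1}dt$ with $0<N<1$ has pairs of intervals of equal measure whose set of midpoints has only about $2^{-N}$ times that measure. Sakurai \cite{Sa} and Kuwae--Sakurai \cite{KSa} study a twisted displacement convexity in this range, but its coefficients involve $V$ and $n$, which a general mm-space does not have. The second problem is whether energies converge, and limits remain infinitesimally Hilbertian, when $N<1$. To our knowledge this was open even for $N<0$.

We call $(K,N)$ \emph{admissible} if $N<1$ or $(K,N)=(0,1)$. For such pairs we introduce in Definition \ref{ND} a condition $\ND(K,N)$, which asks for decompositions of the measure into needles that are allowed to overlap.

\begin{mthm}\label{main1}
Let $(K,N)$ be admissible.
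\begin{enumerate}
\item A weighted manifold satisfies $\ND(K,N)$ if and only if $\Ric_N\ge K$.
\item A concentration limit of $\ND(K,N)$ spaces satisfies $\ND(K,N)$.
\end{enumerate}
In particular, if weighted manifolds of arbitrary dimensions with $\Ric_N\ge K$ concentrate to a weighted manifold, then the limit has $\Ric_N\ge K$.
\end{mthm}

\begin{mthm}\label{main2}
Let $K\in\R$ and $N<1$. Suppose that weighted manifolds $M_k$ with $\Ric_N\ge K$ concentrate to an mm-space $Y$. Then the Dirichlet energies of $M_k$ Mosco converge to the Cheeger energy of $Y$, and $Y$ is infinitesimally Hilbertian.
\end{mthm}

Milman \cite{Mi} observed that his inequalities break down for $1\le N<n$. We show that, immediately beyond the admissible range, the curvature bound imposes no restriction at all on limits.

\begin{mthm}\label{main3}
Let $n\ge3$. Assume either that $N=1$ and $K<0$, or that $1<N<n$ and $K\in\R$. Then every mm-space is a $\Box$-limit of weighted $n$-manifolds with $\Ric_N\ge K$.
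\end{mthm}

Thus no stable synthetic condition can characterize these bounds.

\begin{rem}
Two questions at $N=1$ are not decided here. For $K>0$, limits of manifolds with $\Ric_1\ge K$ satisfy $\ND(0,1)$, but we do not know whether a smooth limit retains the constant $K$. Nor do we know whether Main Theorem \ref{main2} holds for $(K,N)=(0,1)$.
\end{rem}

Section 2 collects the results that we quote. Section 3 introduces the needle condition, and Section 4 proves Main Theorem \ref{main1}. Section 5 contains two dimension-free gradient estimates, from which Main Theorem \ref{main2} is deduced in Section 6. Section 7 proves Main Theorem \ref{main3}.

\section*{Notations}
\begin{itemize}
\item $a\wedge b:=\min\{a,b\}$ and $a_\pm:=\max\{\pm a,0\}$.
\item $\PP(X)$ is the space of Borel probability measures on $X$ with the weak topology, and $C_b(X)$ is the space of bounded continuous functions.
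\item $\Lip(f)$ is the Lipschitz constant of $f$, and $\lip f(x):=\lim_{r\to0}\Lip(f|_{B(x,r)})$, where $B(x,r)$ is the open ball.
\item $\Delta_V:=\Delta-\langle\nabla V,\nabla\,\cdot\,\rangle$ is the weighted Laplacian.
\end{itemize}

\section{Preliminaries}
Convergence in the box distance implies concentration \cite[Proposition 5.5]{Sh}. We use concentration only through the following statement.

\begin{prop}[{\cite[Corollary 5.35, Proposition 9.31]{Sh}}]\label{maps}
Suppose that $(X_k,\mu_k)$ concentrates to $Y$. Then there are Borel maps $p_k:X_k\to Y$, Borel sets $\tilde X_k\subset X_k$ and numbers $\ep_k\to0$ with the following properties.
\begin{enumerate}
\item The set of $1$-Lipschitz functions on $X_k$ and the set $\{f\circ p_k\mid\Lip(f)\le1\}$ have Hausdorff distance at most $\ep_k$ in the Ky Fan metric of convergence in measure.
\item $(p_k)_*\mu_k\to\mu_Y$ weakly.
\item $\mu_k(\tilde X_k)\ge1-\ep_k$, and $d(p_k(x),p_k(x'))\le d(x,x')+\ep_k$ for $x,x'\in\tilde X_k$.
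\end{enumerate}
\end{prop}

We fix such data whenever a sequence concentrates.

\begin{dfn}[Convergence of functions]
Let $f_k$ be functions on $X_k$ and $f$ a function on $Y$.
\begin{itemize}
\item For continuous $f$, we write $f_k\to f$ if $f_k-f\circ p_k\to0$ in measure.
\item We say that $f_k$ converges \emph{strongly} to $f\in L^2(Y)$ if there are $f^l\in C_b(Y)$ converging to $f$ in $L^2(Y)$ with $\lim_l\limsup_k\|f_k-f^l\circ p_k\|_2=0$.
\item We say that $f_k$ converges \emph{weakly} to $f\in L^2(Y)$ if $\sup_k\|f_k\|_2<\infty$ and $\int f_k\,(\psi\circ p_k)\,d\mu_k\to\int f\psi\,d\mu_Y$ for all $\psi\in C_b(Y)$.
\end{itemize}
\end{dfn}

Strong convergence implies weak convergence. Every $f\in L^2(Y)$ is the strong limit of bounded functions $f^{l(k)}\circ p_k$, where $l(k)\to\infty$ slowly enough.

\begin{lem}\label{lift}
\begin{enumerate}
\item If $f$ is $L$-Lipschitz on $Y$, there are $L$-Lipschitz functions $f_k\to f$ with $\|f_k\|_\infty\le\|f\|_\infty$.
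\item If $f_k$ is $L$-Lipschitz on $X_k$, there are constants $c_k$ and an $L$-Lipschitz function $f$ such that $f_k-c_k\to f$ along a subsequence. If the $f_k$ are uniformly bounded, one can take $c_k=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Proposition \ref{maps} (1) by truncation. For (2), choose $L$-Lipschitz functions $f_k'$ on $Y$ with $f_k-f_k'\circ p_k\to0$ in measure, and put $c_k:=f_k'(y_0)$ for a fixed $y_0$. A subsequence of $f_k'-c_k$ converges uniformly on compact sets. This suffices because $\{(p_k)_*\mu_k\}$ is tight. If the $f_k$ are uniformly bounded, so are the $c_k$, and we may assume that they converge.
\end{proof}

\begin{dfn}[Cheeger energy, cf.\ \cite{AGS1}]
For $f\in L^2(Y)$, let $\Ch(f)$ be the infimum of $\liminf_l\int(\lip f^l)^2d\mu_Y$ over all sequences of bounded Lipschitz functions $f^l$ converging to $f$ in $L^2(Y)$. The space $Y$ is \emph{infinitesimally Hilbertian} if $\Ch$ satisfies the parallelogram law.
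\end{dfn}

We omit the customary factor $1/2$. The functional $\Ch$ is convex, $2$-homogeneous and lower semicontinuous. On a weighted manifold it is the Dirichlet energy $\int|\nabla f|^2d\mu$.

\begin{dfn}[Mosco convergence, cf.\ \cite{KSh}]
The energies \emph{Mosco converge} if the following hold.
\begin{enumerate}
\item[(M1)] If $f_k$ converges weakly to $f$, then $\Ch(f)\le\liminf_k\Ch(f_k)$.
\item[(M2)] Every $f\in L^2(Y)$ is the strong limit of a sequence $f_k$ with $\limsup_k\Ch(f_k)\le\Ch(f)$.
\end{enumerate}
\end{dfn}

Let $u$ be a $1$-Lipschitz function on a weighted manifold $(M,\mu)$. A \emph{transport ray} is a maximal set on which $|u(x)-u(y)|=d(x,y)$. It is a minimizing geodesic segment, and a point in its relative interior lies on no other transport ray \cite[Section 2.1]{Kl}. We call the nonempty relative interiors \emph{open rays} and denote their union by $S$.

\begin{thm}[{\cite[Theorems 1.4 and 1.5]{Kl}}]\label{klartag}
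Assume $\Ric_N\ge K$ with $N<1$. Then $\mu|_S$ disintegrates over the open rays. Almost every conditional measure, parametrized by $u$, has a smooth density $e^{-\Psi}$ on an open interval, and
\begin{equation}\label{ode}
\Psi''+\frac{(\Psi')^2}{1-N}\ge K.
\end{equation}
If $f$ is bounded with $\int f\,d\mu=0$, and $u$ maximizes $\int fu\,d\mu$ among $1$-Lipschitz functions, then $f=0$ almost everywhere outside $S$.
\end{thm}

\section{The needle condition}
Throughout Sections 3 and 4, the pair $(K,N)$ is admissible.

\begin{dfn}
A \emph{smooth needle} is a probability measure $e^{-\Psi}dt$ on an open interval, where $\Psi$ is smooth and satisfies \eqref{ode} if $N<1$, and is smooth and quasi-convex if $N=1$. Let $\NN_{K,N}\subset\PP(\R)$ be the closure of the set of smooth needles and Dirac measures.
\end{dfn}

\begin{dfn}[Needle condition]\label{ND}
An mm-space $X$ satisfies $\ND(K,N)$ if, for every bounded Borel function $f$ with $\int f\,d\mu_X=0$, there are a $1$-Lipschitz function $u$ and a measure $q\in\PP(\PP(X))$ such that $\int\nu\,dq(\nu)=\mu_X$ and $q$-almost every $\nu$ has the following properties.
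\begin{enumerate}
\item[(a)] $|u(x)-u(y)|=d(x,y)$ for all $x,y\in\supp\nu$.
\item[(b)] $u_*\nu\in\NN_{K,N}$.
\item[(c)] $\int f\,\ph(u)\,d\nu\ge0$ for every bounded nondecreasing Lipschitz function $\ph:\R\to\R$.
\end{enumerate}
\end{dfn}

It is enough to check (c) for a countable family of functions $\ph$. The choices $\ph=\pm1$ give $\int f\,d\nu=0$.

\begin{rem}
Needle decompositions of non-smooth spaces were obtained by Cavalletti--Mondino \cite{CMo}. Their use as a definition of curvature, for $N>1$, is the $\CD^1(K,N)$ condition of Cavalletti--Milman \cite{CMi}. Definition \ref{ND} is a variant in which every requirement is closed under weak limits. For $K<0$ and $N<0$ the class $\NN_{K,N}$ contains the two-point limits found by Oshima \cite{Os}. This is why Main Theorem \ref{main1} needs no diameter bound.
\end{rem}

For $N<1$ put $\ka:=K/(1-N)$, and let $s$ solve $s''=\ka s$ with $s(0)=0$ and $s'(0)=1$. A density $\rho=e^{-\Psi}$ satisfies \eqref{ode} exactly when $\psi:=\rho^{1/(N-1)}$ satisfies $\psi''\ge\ka\psi$. For small $r>0$ and $A,B>0$, define
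\[
\MM_r(A,B):=
\begin{cases}
\left(\dfrac{A^{1/(N-1)}+B^{1/(N-1)}}{2s'(r)}\right)^{N-1}&(N<1),\\[2mm]
A\wedge B&(N=1),
\end{cases}
\]
and put $\MM_r(A,B):=0$ if $AB=0$. This function is continuous, nondecreasing and $1$-homogeneous on $[0,\infty)^2$.

\begin{lem}\label{three}
Let $r>0$ be small and let $\theta\in(0,1)$. For all sufficiently small $\eta>0$, the intervals $I_\pm:=(\pm r-\eta,\pm r+\eta)$ and $I_0:=[-\eta,\eta]$ satisfy
\[
\la(I_0)\ge\theta\,\MM_r(\la(I_-),\la(I_+))\qquad\text{for all }\la\in\NN_{K,N}.
\]
\end{lem}
\begin{proof}
By the portmanteau theorem, it suffices to treat a smooth needle $\la=\rho\,dt$ with $\la(I_\pm)>0$. Choose $a\in I_-$ and $b\in I_+$ with $2\eta\rho(a)\ge\la(I_-)$ and $2\eta\rho(b)\ge\la(I_+)$, and let $t\in I_0$. If $N=1$, then $\rho(t)\ge\rho(a)\wedge\rho(b)$. If $N<1$, Sturm comparison gives
\[
\psi(t)\le\frac{s(b-t)}{s(b-a)}\psi(a)+\frac{s(t-a)}{s(b-a)}\psi(b),
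\]
and both coefficients tend uniformly to $s(r)/s(2r)=1/(2s'(r))$ as $\eta\to0$. In either case $\rho(t)\ge\theta\MM_r(\rho(a),\rho(b))$. Integrating over $I_0$ proves the lemma.
\end{proof}

The next proposition illustrates how the condition is used. The same bound was proved for $\CD(K,N)$ spaces with $N<0$ in \cite{Os}.

\begin{prop}
Let $X$ satisfy $\ND(K,N)$ with $K>0$ and $N<1$. Any Borel sets $A_0,A_1$ of measure at least $\alpha>0$ satisfy
\[
\dist(A_0,A_1)\le2\sqrt{\frac{1-N}{K}}\,\cosh^{-1}\bigl(\alpha^{-1/(1-N)}\bigr).
\]
\end{prop}
\begin{proof}
For a smooth needle, $\psi$ decreases up to some $t_0\in\R$ and increases afterwards. Over a distance $R$ away from $t_0$ it grows at least by the factor $\cosh(\sqrt\ka R)$. Hence
\[
\la(\{|t-t_0|>R\})\le\cosh(\sqrt\ka R)^{N-1}\qquad(R>0).
\]
Along a convergent sequence of needles the points $t_0$ stay bounded, so every $\la\in\NN_{K,N}$ has such a point.

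Apply Definition \ref{ND} to $f=\1_{A_1}/\mu_X(A_1)-\1_{A_0}/\mu_X(A_0)$. Some $\nu$ with (a)--(c) has $\nu(A_0)\ge\mu_X(A_0)$, and then $\nu(A_1)\ge\mu_X(A_1)$. If $\cosh(\sqrt\ka R)^{N-1}<\alpha$, both sets meet $\supp\nu\cap\{|u-t_0|\le R\}$. By (a), this set has diameter at most $2R$.
\end{proof}

\section{Proof of Main Theorem \ref{main1}}
\begin{proof}[Proof that $\Ric_N\ge K$ implies $\ND(K,N)$]
Given $f$, let $u$ maximize $\int fu\,d\mu$ among $1$-Lipschitz functions. For $x\in S$, let $\nu_x$ be the conditional probability measure on the open ray through $x$. For $x\notin S$, let $\nu_x:=\delta_x$. The law $q$ of $\nu_x$ under $\mu$ has barycenter $\mu$ and satisfies (a).

For $N<1$, property (b) is Theorem \ref{klartag}. Suppose that $\Ric_1\ge0$. Then $\Ric_{1-\ep}\ge-C\ep$ for all $\ep>0$, where $C:=1+\max|\nabla V|^2$. The conditional measures do not depend on $\ep$. So, on almost every ray,
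\[
\Psi''\ge-C\ep-(\Psi')^2/\ep\qquad\text{for all rational }\ep>0,
\]
that is, $\Psi''\ge-2\sqrt C\,|\Psi'|$. By Gronwall's inequality, $\Psi'$ remains positive once it is positive. Thus $\Psi$ is quasi-convex, and (b) holds.

Property (c) holds for the Dirac measures because $f=0$ almost everywhere outside $S$. Let $\pi$ be an optimal coupling of $f_-\mu$ and $f_+\mu$ for the cost $d$. By Kantorovich--Rubinstein duality, $u(y)-u(x)=d(x,y)$ for $\pi$-almost every $(x,y)$. Both points lie in $S$, hence on the same open ray. For any measurable union $E$ of open rays we obtain
\[
\int_Ef\,\ph(u)\,d\mu=\int\1_E(x)\bigl(\ph(u(y))-\ph(u(x))\bigr)d\pi(x,y)\ge0.
\]
Taking for $E$ the union of the rays on which (c) fails for $\ph$, we see that this union is null.
\end{proof}

\begin{proof}[Proof that $\ND(K,N)$ implies $\Ric_N\ge K$]
Fix a unit vector $v\in T_{x_0}M$ and put $b:=dV(v)$. Choose a hypersurface through $x_0$ with unit normal $v$ and shape operator $\frac{b}{n-N}\mathrm{Id}$ at $x_0$. Let $B$ be a small strongly convex ball around $x_0$ on which the signed distance $t$ from the hypersurface is smooth. Then $t$ is $1$-Lipschitz on $B$, and it extends to a $1$-Lipschitz function $u_0$ on $M$.

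Denote the normal geodesics by $\gamma_z$ and write $\mu=J(z,t)\,dz\,dt$ in the coordinates $(z,t)\mapsto\gamma_z(t)$. Put $j(t):=J(x_0,t)=e^{-\Psi(t)}$. The Riccati equation gives
\begin{equation}\label{riccati}
\Psi'(0)=\frac{1-N}{n-N}\,b,\qquad
\Psi''(0)=(\Ric_g+\Hess V)(v,v)+\frac{(n-1)b^2}{(n-N)^2}.
\end{equation}
We claim that, for all small $r>0$,
\begin{equation}\label{mid}
j(0)\ge\MM_r(j(-r),j(r)).
\end{equation}

Fix $\theta\in(0,1)$ and use the intervals of Lemma \ref{three}. Let $\Sigma$ be an open disc around $x_0$ in the hypersurface. Take $\eta$ and $\Sigma$ so small that $T:=\Sigma\times(-r-\eta,r+\eta)$ has closure in $B$, that $J\ge\theta j(\pm r)$ on $\Sigma\times I_\pm$, and that $\theta J\le j(0)$ on $T_0:=\Sigma\times I_0$. Define
\[
f:=\frac{\1_{I_+}(t)-\1_{I_-}(t)}{J(z,t)}\quad\text{on }T,\qquad f:=0\quad\text{elsewhere},
\]
and let $u$ and $q$ be given by Definition \ref{ND}.

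By (a), the restriction of $u-u_0$ to $\supp\nu$ is a nondecreasing Lipschitz function of $u$. So (c) gives $\int f(u-u_0)\,d\mu\ge0$. Integration by parts in $t$ turns this into
\[
\int_T\chi(t)\,(\partial_tu-1)\,dz\,dt\ge0,
\]
where $\chi$ is positive on $(-r-\eta,r+\eta)$. As $u$ is $1$-Lipschitz, it follows that $u(\gamma_z(t))=u(z)+t$ throughout $T$.

Each segment $\gamma_z$ in $T$ thus lies in an open ray of $u$. A transport ray contains at most one of these segments. Indeed, its part between two points of $\Sigma$ lies in $B$ and is an integral curve of $\nabla t$, so the two points coincide. Consequently, if $\nu(T)>0$, then $\nu|_T$ is carried by a single $\gamma_z$. In the parameter $t$ it is the restriction of a translate $\la\in\NN_{K,N}$ of $u_*\nu$.

Put $m_\nu:=\int f_+\,d\nu=\int f_-\,d\nu$. Then $\la(I_\pm)\ge\theta j(\pm r)m_\nu$, and Lemma \ref{three} yields
\[
\nu(T_0)\ge\theta^2m_\nu\,\MM_r(j(-r),j(r)).
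\]
This is trivially true if $\nu(T)=0$. We integrate with respect to $q$. Since $\int m_\nu\,dq=2\eta|\Sigma|$ and $\theta\mu(T_0)\le2\eta|\Sigma|\,j(0)$, we obtain \eqref{mid} up to the factor $\theta^3$. Letting $\theta\to1$ proves the claim.

If $N<1$, the second order expansion of \eqref{mid} shows that \eqref{ode} holds at $t=0$. By \eqref{riccati}, its left-hand side is $\Ric_N(v,v)$. If $N=1$, then $\Psi'(0)=0$, and \eqref{mid} forces $\Ric_1(v,v)=\Psi''(0)\ge0$.
\end{proof}

\begin{proof}[Proof of stability]
Let $\ND(K,N)$ spaces $X_k$ concentrate to $Y$, and let $f$ be a bounded Borel function on $Y$ with mean zero. Choose bounded Borel functions $f_k$ converging strongly to $f$, with approximants $f^l\in C_b(Y)$. Their means tend to zero, so we may assume that they vanish. Let $u_k$ and $q_k$ be given by Definition \ref{ND}. Conditions (a)--(c) are unchanged if a constant is added to $u_k$. By Lemma \ref{lift} we may therefore assume that $u_k\to u$, where $u$ is $1$-Lipschitz. The functions $e_k:=1\wedge|u_k-u\circ p_k|$ satisfy $\int e_k\,d\mu_k\to0$.

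Let $\bar q_k$ be the image of $q_k$ under $\nu\mapsto\bar\nu:=(p_k)_*\nu$. Its barycenter is $(p_k)_*\mu_k$. These barycenters are tight, so $\{\bar q_k\}$ is tight by Markov's inequality and Prokhorov's theorem. A subsequence converges to some $q\in\PP(\PP(Y))$ with barycenter $\mu_Y$.

Let $\beta$ be the bounded Lipschitz metric on $\PP(\R)$, and fix $\ph$ as in (c). The following functions on $\PP(Y)$ are nonnegative, bounded and continuous:
\begin{align*}
F_1(\nu)&:=\iint1\wedge\bigl(d(x,y)-|u(x)-u(y)|\bigr)\,d\nu(x)\,d\nu(y),\\
F_2(\nu)&:=\beta(u_*\nu,\NN_{K,N}),\qquad
F_3^l(\nu):=\Bigl(\int f^l\ph(u)\,d\nu\Bigr)_-.
\end{align*}
For $q_k$-almost every $\nu$, conditions (a)--(c) and Proposition \ref{maps} (3) give
\begin{align*}
F_1(\bar\nu)&\le\ep_k+2\nu(X_k\setminus\tilde X_k)+2\int e_k\,d\nu,\qquad
F_2(\bar\nu)\le2\int e_k\,d\nu,\\
F_3^l(\bar\nu)&\le\|\ph\|_\infty\int|f_k-f^l\circ p_k|\,d\nu+C_{l,\ph}\int e_k\,d\nu.
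\end{align*}
Integrate with respect to $q_k$ and let $k\to\infty$. The first two inequalities give $F_1=F_2=0$ almost everywhere for $q$, which is (a) and (b). The third gives
\[
\int\Bigl(\int f\ph(u)\,d\nu\Bigr)_-dq\le\|\ph\|_\infty\Bigl(\|f-f^l\|_1+\limsup_k\|f_k-f^l\circ p_k\|_1\Bigr).
\]
The right-hand side tends to zero as $l\to\infty$, which proves (c).
\end{proof}

\section{Gradient estimates}
In this section $M$ is a weighted manifold with $\Ric_N\ge K$ and $N<1$. None of the constants depends on $n$ or $V$.

The first estimate uses the two-point maximum principle, as in \cite{IL,AC}. We multiply the variation fields by a power of the density, a device due to Wylie \cite{Wy1}. The two endpoints then carry different weights, but their ratio drops out of the estimate.

\begin{prop}\label{lipest}
There is $A=A(K,N)$ such that every $h\in C^\infty(M)$ satisfies
\[
\|\nabla h\|_\infty\le A\,(\|h\|_\infty+\|\Delta_Vh\|_\infty).
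\]
\end{prop}
\begin{proof}
We may assume $|h|\le1$ and $|\Delta_Vh|\le1$. Choose $\ell_0\in(0,1]$ with $8|K|\ell_0^2\le1\wedge(1-N)$, and put
\[
A:=\frac5{\ell_0},\qquad\omega(\ell):=A\Bigl(\ell-\frac{\ell^2}{4\ell_0}\Bigr)\quad(0\le\ell\le\ell_0).
\]
Then $0<\omega'\le A$, $\omega''=-A/(2\ell_0)$ and $\omega(\ell_0)>2$. It suffices to show that $h(y)-h(x)\le\omega(d(x,y))$ whenever $d(x,y)\le\ell_0$.

Otherwise the difference has a positive maximum at a pair with $\ell:=d(x,y)\in(0,\ell_0)$. Let $\gamma:[0,\ell]\to M$ be a minimizing geodesic from $x$ to $y$. Since $\omega$ is increasing, $\gamma$ is a local maximum of the functional
\[
c\longmapsto h(\text{end of }c)-h(\text{start of }c)-\omega(\text{length of }c)
\]
on smooth curves. In particular, the cut locus plays no role. The first variation gives $\nabla h=\omega'(\ell)\dot\gamma$ at both $x$ and $y$. Moving one endpoint along the geodesic gives
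\[
\Hess h_y(\dot\gamma,\dot\gamma)\le\omega'',\qquad-\Hess h_x(\dot\gamma,\dot\gamma)\le\omega''.
\]
Write $V(t)$ for $V(\gamma(t))$ and put $\phi:=e^{V/(n-N)}$. For a parallel unit normal field $E$, the variation $\exp_{\gamma(t)}(\sigma\phi(t)E(t))$ gives
\[
\phi(\ell)^2\Hess h_y(E,E)-\phi(0)^2\Hess h_x(E,E)
\le\omega'(\ell)\int_0^\ell\bigl((\phi')^2-\phi^2\sec(E,\dot\gamma)\bigr)dt.
\]
Sum over an orthonormal normal frame, add the two longitudinal inequalities with weights $\phi(\ell)^2$ and $\phi(0)^2$, and include the drift terms. With $P:=\phi(0)^2+\phi(\ell)^2$ we obtain
\begin{equation}\label{twopoint}
-P\le\phi(\ell)^2\Delta_Vh(y)-\phi(0)^2\Delta_Vh(x)\le P\omega''+\omega'(\ell)\,I,
\end{equation}
where
\begin{align*}
I&:=\int_0^\ell\bigl((n-1)(\phi')^2-\phi^2\Ric_g(\dot\gamma,\dot\gamma)-(\phi^2V')'\bigr)dt\\
&\phantom{:}=-\int_0^\ell\bigl((1-N)(\phi')^2+\phi^2\Ric_N(\dot\gamma,\dot\gamma)\bigr)dt.
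\end{align*}
The last equality uses $\phi V'=(n-N)\phi'$. Since
\[
\int_0^\ell\phi^2dt\le2\ell_0P+2\ell_0^2\int_0^\ell(\phi')^2dt,
\]
the choice of $\ell_0$ gives $I\le2|K|\ell_0P\le P/(4\ell_0)$. Now \eqref{twopoint} implies $A\le4\ell_0$, a contradiction.
\end{proof}

To identify the limit energy we need a majorant of $|\nabla h|$ that is both regular and almost sharp. Majorants play the same role for $N=\infty$ in \cite{AGS2}.

\begin{prop}\label{majorant}
For $B,\ep>0$ there is $L=L(K,N,B,\ep)$ with the following property. If $h\in C^\infty(M)$ and $|h|,|\Delta_Vh|,|\nabla\Delta_Vh|\le B$, then there is an $L$-Lipschitz function $G$ such that
\[
|\nabla h|\le G\le L,\qquad\int G^2d\mu\le\int|\nabla h|^2d\mu+\ep.
\]
\end{prop}
\begin{proof}
The constants $C_i>0$ below depend only on $K,N,B$. By Proposition \ref{lipest}, $\Gamma:=|\nabla h|^2\le C_1$. With $b:=\langle\nabla V,\nabla h\rangle$, Bochner's formula reads
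\[
\tfrac12\Delta_V\Gamma=|\Hess h|^2-\frac{b^2}{n-N}+\Ric_N(\nabla h,\nabla h)+\langle\nabla h,\nabla\Delta_Vh\rangle.
\]
Where $\Gamma>0$, put $a:=\Hess h(\nabla h,\nabla h)/\Gamma$ and $T:=\Delta h-a$. Then $b-T=a-\Delta_Vh$ and $a^2\le|\nabla\Gamma|^2/(4\Gamma)$. By the Cauchy--Schwarz inequality,
\[
\frac{b^2}{n-N}\le\frac{T^2}{n-1}+\frac{(b-T)^2}{1-N}\le|\Hess h|^2+\frac{2a^2+2B^2}{1-N}.
\]
Therefore
\[
\Delta_V\Gamma\ge-C_2-\frac{|\nabla\Gamma|^2}{(1-N)\Gamma}.
\]
Fix an integer $j\ge1+1/(1-N)$ and put $w:=\Gamma^j$. The chain rule gives $\Delta_Vw\ge-C_3$ where $\Gamma>0$. At the remaining points $w$ has a minimum, so the inequality holds there too.

For $\sigma>0$ define $W:=(1-\sigma\Delta_V)^{-1}w+C_3\sigma$. Then $(1-\sigma\Delta_V)(W-w)\ge0$, and the maximum principle gives
\[
w\le W,\qquad C_3\sigma\le W\le C_1^j+C_3\sigma,\qquad|\Delta_VW|\le C_1^j/\sigma.
\]
By Proposition \ref{lipest}, the function $G:=W^{1/(2j)}\ge|\nabla h|$ is bounded and Lipschitz, with constants depending only on $K,N,B,\sigma$. Finally $\int(W-w)\,d\mu=C_3\sigma$, so Jensen's inequality gives
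\[
\int(G^2-\Gamma)\,d\mu\le\int(W-w)^{1/j}d\mu\le(C_3\sigma)^{1/j}.
\]
We take $\sigma:=\ep^j/C_3$.
\end{proof}

\section{Proof of Main Theorem \ref{main2}}
Let $M_k$ and $Y$ be as in the theorem. We first check that Lipschitz majorants pass to the limit.

\begin{lem}\label{slope}
Let $h_k$ and $G_k$ be uniformly bounded and $L$-Lipschitz on $M_k$, with $h_k$ smooth and $|\nabla h_k|\le G_k$. If $h_k\to h$ and $G_k\to G$ for Lipschitz functions $h,G$ on $Y$, then $\lip h\le G$.
\end{lem}
\begin{proof}
Fix $y\in Y$, $c>G(y)$ and $r>0$. Choose an open ball $U$ around $y$ such that $\sup_UG<c$ and the oscillation of $h$ on $U$ is at most $cr/2$. Put
\[
E_k:=\{x\in p_k^{-1}(U)\mid G_k(x)\le c,\ |h_k(x)-h(p_k(x))|\le cr/4\}.
\]
Then $\mu_k(p_k^{-1}(U)\setminus E_k)\to0$. Let $x,x'\in E_k$. If $d(x,x')\le r$, then $|\nabla h_k|\le c+Lr$ along a minimizing geodesic between them. Otherwise $|h_k(x)-h_k(x')|\le cr\le c\,d(x,x')$. Hence $h_k|_{E_k}$ is $(c+Lr)$-Lipschitz.

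Extend these restrictions to uniformly bounded $(c+Lr)$-Lipschitz functions on $M_k$. By Lemma \ref{lift}, a subsequence converges to a $(c+Lr)$-Lipschitz function $h'$. For each $\delta>0$, the open set $U\cap\{|h-h'|>\delta\}$ is $\mu_Y$-null by Proposition \ref{maps} (2), and is thus empty. So $h=h'$ on $U$ and $\lip h(y)\le c+Lr$. Let $r\to0$ and $c\to G(y)$.
\end{proof}

\begin{proof}[Proof of \textup{(M1)}]
Let $f_k$ converge weakly to $f$, and fix $\tau>0$. On each space write $Q:=\Ch+\tau\|\cdot\|_2^2$. For $\psi\in L^2(Y)$ put
\[
Q^*(\psi):=\sup_{h\in L^2(Y)}\bigl(2\langle h,\psi\rangle-Q(h)\bigr).
\]
Pass to a subsequence along which $Q(f_k)$ tends to its lower limit $\ell$.

Let $\psi$ be bounded and Lipschitz on $Y$. By Lemma \ref{lift} and smoothing, there are smooth functions $\psi_k\to\psi$ that are uniformly bounded and uniformly Lipschitz. Put $h_k:=(\tau-\Delta_V)^{-1}\psi_k$ on $M_k$. By the maximum principle, $h_k$ and $\Delta_Vh_k=\tau h_k-\psi_k$ are uniformly bounded. By Proposition \ref{lipest} the $h_k$ are uniformly Lipschitz, and hence so are the $\Delta_Vh_k$.

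Given $\ep>0$, let $G_k$ be the majorants from Proposition \ref{majorant}. Along a further subsequence, $h_k\to h$ and $G_k\to G$. Lemma \ref{slope} gives
\[
\Ch(h)\le\int G^2d\mu_Y=\lim_k\int G_k^2\,d\mu_k\le\liminf_k\Ch(h_k)+\ep.
\]
The function $h_k$ minimizes $Q-2\langle\,\cdot\,,\psi_k\rangle$ on $L^2(M_k)$. Comparing it with $f_k$ and passing to the limit, we find
\[
\ell-2\langle f,\psi\rangle\ge Q(h)-2\langle h,\psi\rangle-\ep\ge-Q^*(\psi)-\ep.
\]
Thus $\ell\ge2\langle f,\psi\rangle-Q^*(\psi)$ for a dense set of $\psi\in L^2(Y)$. The convex function $Q^*$ is continuous because $0\le Q^*(\psi)\le\|\psi\|_2^2/\tau$. By the Fenchel--Moreau theorem, $\ell\ge Q(f)$. For the original sequence this implies
\[
\Ch(f)\le\liminf_k\Ch(f_k)+\tau\sup_k\|f_k\|_2^2,
\]
and we let $\tau\to0$.
\end{proof}

The other inequality does not use curvature; compare \cite{OY,GV}. We include a proof.

\begin{proof}[Proof of \textup{(M2)}]
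First let $f$ be bounded and $L$-Lipschitz, and let $\ep>0$. Choose $r>0$ with
\[
\int\Lip(f|_{B(y,r)})^2d\mu_Y(y)\le\int(\lip f)^2d\mu_Y+\ep.
\]
By inner regularity, there are finitely many open sets $E_i\subset Y$ of diameter less than $r$, with null boundaries, positive mutual distances and total measure at least $1-\ep$. The constants $c_i:=\Lip(f|_{E_i})$ satisfy $\sum_ic_i^2\mu_Y(E_i)\le\int(\lip f)^2d\mu_Y+\ep$.

Extend $f|_{E_i}$ to a $c_i$-Lipschitz function bounded by $\|f\|_\infty$, and let $f_{i,k}$ be approximations given by Lemma \ref{lift} (1). If $\delta_k\to0$ slowly enough, the sets
\[
E_{i,k}:=\{x\in\tilde X_k\cap p_k^{-1}(E_i)\mid|f_{i,k}(x)-f(p_k(x))|\le\delta_k\}
\]
satisfy $\mu_k(E_{i,k})\to\mu_Y(E_i)$. By Proposition \ref{maps} (3), their mutual distances are bounded below for large $k$, and the function equal to $f_{i,k}$ on each $E_{i,k}$ is then $(L+1)$-Lipschitz. Extend it to an $(L+1)$-Lipschitz function $f_k$ on $M_k$ bounded by $\|f\|_\infty$. Since $|\nabla f_k|\le c_i$ almost everywhere on $E_{i,k}$,
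\begin{gather*}
\limsup_k\Ch(f_k)\le\int(\lip f)^2d\mu_Y+\ep+(L+1)^2\ep,\\
\limsup_k\|f_k-f\circ p_k\|_2^2\le4\|f\|_\infty^2\,\ep.
\end{gather*}
For general $f\in L^2(Y)$, apply this to bounded Lipschitz functions $f^l$ that converge to $f$ in $L^2(Y)$ with $\int(\lip f^l)^2d\mu_Y\to\Ch(f)$. A diagonal sequence gives (M2).
\end{proof}

\begin{proof}[Proof that $Y$ is infinitesimally Hilbertian]
For $f,f'\in L^2(Y)$ take sequences $f_k,f_k'$ as in (M2). By (M1) and the parallelogram law on $M_k$,
\[
\Ch(f+f')+\Ch(f-f')\le2\Ch(f)+2\Ch(f').
\]
Applying this inequality to $f+f'$ and $f-f'$ gives its reverse.
\end{proof}

\section{Proof of Main Theorem \ref{main3}}
We approximate finite metric spaces by manifolds shaped like complete graphs, with almost all the mass at the vertices. The model is Oshima's sequence of weighted circles converging to two points \cite{Os}, in which $N<0$ and the points are at distance at least $\pi\sqrt{(N-1)/K}$. In the present range, edges of any length can be used.

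Let $n,N,K$ be as in the theorem and put $m:=n-N\in(0,n-1]$. Consider a metric $dt^2+h(t)^2g_{\Ss^{n-1}}$ with potential $V(t)$. Put
\[
A:=h^{n-1}e^{-V},\qquad\xi:=h'/h,\qquad\la:=A'/A.
\]
The warped product formulas show that $\Ric_N$ is diagonal, with radial and spherical eigenvalues
\begin{equation}\label{warp}
R_1=-\la'+Z(\xi,\la),\qquad R_2=\frac{n-2}{h^2}-\xi'-\la\xi,
\end{equation}
where
\[
Z(\xi,\la):=\frac{(n-1)(N-1)\xi^2-2(n-1)\xi\la+\la^2}{m}.
\]
If $h$ is constant, then $R_1=m\,e^{-V/m}(e^{V/m})''$.

We begin with the vertices. Related necks are used for connected sums in \cite{RT} and, by means of Green functions, in \cite{AX}.

\begin{lem}\label{vertex}
For each $j\ge1$ there is a complete connected noncompact weighted $n$-manifold $W$ of total mass one with $\Ric_N>0$ and the following structure. It is the union of a compact core and $j$ standard half-cylinders $[T,\infty)\times\Ss^{n-1}$, on which $e^{-V}=ct^{-n}$. The constants $c,T>0$ are the same for all the cylinders.
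\end{lem}
\begin{proof}
Remove $j$ points from the unit sphere $(\Ss^n,g)$. Let $\Theta\ge0$ be smooth on the complement and equal to $(\sin r)^{2-n}$ near each removed point, where $r$ is the distance to that point. Near these points $\Delta\Theta=(n-2)\Theta$. Hence, for small $\delta>0$, the function $U:=1+\delta\Theta$ satisfies $\Delta U\le(n-2)U$ everywhere.

Put $V:=\log U$, $w:=V/(n-2)$ and $\tilde g:=e^{2w}g$. The formulas for a conformal change give
\begin{align*}
\Ric_{\tilde g}+\Hess_{\tilde g}V
&=\Ric_g-(n-2)\,dw\otimes dw-(\Delta w)g\\
&=\Ric_g-\frac{\Delta U}{(n-2)U}\,g+(n-2)\bigl(|dw|^2g-dw\otimes dw\bigr)\\
&\ge(n-2)g.
\end{align*}
Since $N<n$, it follows that $\Ric_N>0$.

Near a removed point, the coordinate $t$ defined by $\sin r=1/\cosh t$ gives
\[
\tilde g=(\delta+\cosh^{2-n}t)^{2/(n-2)}(dt^2+g_{\Ss^{n-1}}),\qquad V=\log(1+\delta\cosh^{n-2}t).
\]
As $t\to\infty$, these are asymptotic in $C^2$ to a round cylinder and the potential $(n-2)t+\mathrm{const}$. That pair has uniformly positive $\Ric_N$. We can therefore cut off far along each end and make it equal to that pair, keeping $\Ric_N>0$. Rescale so that the cylinders have radius one.

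On a cylinder, $\Ric_N>0$ means $(e^{V/m})''>0$. At some point of each end, continue the exponential $e^{V/m}$ by a function $c_1(t-t_0)^{n/m}$ with the same value and first derivative. As $n/m>1$, the junction can be smoothed with positive second derivative. We do this in the same way on all ends and translate $t$. The total mass is finite, and we normalize it.
\end{proof}

\begin{lem}\label{edge}
For each $\ell>0$ there are smooth positive functions $h_\ell,A_\ell$ on $(0,\ell)$, symmetric about $\ell/2$, such that $h_\ell=1$ and $A_\ell=t^{-n}$ near $0$, and $R_1\ge K$ everywhere.
\end{lem}
\begin{proof}
Choose a smooth function $\la$ on $(0,\ell)$ that is odd about $\ell/2$, equals $-n/t$ near $0$, and has $\la'(\ell/2)<-K$. If $N=1$, we also require $\la<0$ on $(0,\ell/2)$. This is possible because $K<0$ in that case.

We use two lower bounds:
\[
Z(\xi,\la)\ge\frac{\la^2}m\quad\text{if }\xi\ge0\ge\la,\qquad
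Z(\xi,\la)\ge-\frac{\la^2}{N-1}\quad\text{if }N>1.
\]
The second follows by minimizing over $\xi$. Near $0$ we have $-\la'+\la^2/m=n(n/m-1)t^{-2}$, which tends to infinity. At $\ell/2$ we have $\la=0$ and $-\la'>K$. So there is $\eta\in(0,\ell/4)$ such that
\[
-\la'+Z(\xi,\la)\ge K\quad\text{on }(0,\eta]\cup[\ell/2-\eta,\ell/2],\quad\text{for every }\xi\ge0.
\]
On $[\eta,\ell/2-\eta]$, the quantity $Z(\Lambda,\la)$ tends uniformly to infinity as $\Lambda\to\infty$. This is due to the quadratic term if $N>1$, and to the linear term if $N=1$.

Take $\xi\ge0$ smooth with compact support in $(0,\ell/2)$ and equal to a large constant $\Lambda$ on $[\eta,\ell/2-\eta]$. Extend it to be odd about $\ell/2$. Then $R_1\ge K$ by \eqref{warp}. Integrating $\xi$ and $\la$ gives $h_\ell$ and $A_\ell$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
Let $Y$ be an mm-space. Its measure is a weak limit of measures $k^{-1}\sum_{i=1}^k\delta_{y_i}$ with $k\ge2$, and weak convergence of measures implies $\Box$-convergence \cite[Proposition 4.12]{Sh}. Replacing the distances by $\ell_{ij}:=d(y_i,y_j)+\ep$ for $i\ne j$ moves such a space by at most $\ep$ in the box distance. It therefore suffices to approximate the uniform measure on $\{1,\dots,k\}$ with an arbitrary metric $(\ell_{ij})$.

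Let $W$ be given by Lemma \ref{vertex} with $j=k-1$. Multiply its distances by a small number $a>0$ and keep its measure. The core then has $\Ric_N\ge K$. The ends become cylinders $t\ge aT$ with $h=a$ and $A=ca^{n-1}t^{-n}$.

Take $k$ copies of the core. Join the $i$-th and the $j$-th by the tube $[aT,\ell_{ij}-aT]\times\Ss^{n-1}$ with
\[
h=a\,h_{\ell_{ij}},\qquad A=ca^{n-1}A_{\ell_{ij}}.
\]
For small $a$ these data agree with those of the ends near both boundary spheres. We obtain a smooth closed connected manifold $M_a$. On the tubes, $R_1\ge K$ by Lemma \ref{edge}, since $\xi$ and $\la$ do not depend on $a$. Moreover, $h_{\ell_{ij}}$ is bounded and $\xi$ has compact support in $(0,\ell_{ij})$. So $R_2\ge K$ for small $a$ by \eqref{warp}. Thus $\Ric_N\ge K$ on $M_a$, and normalizing the mass does not change this.

Let $U_i$ be the union of the $i$-th core and the adjacent parts $t\le\sqrt a$ of the tubes. As $a\to0$, the diameter of $U_i$ tends to zero and its mass before normalization tends to one. The complement of $\bigcup_iU_i$ has mass $O(a^{(n-1)/2})$. A path between two different cores must traverse a chain of tubes, so the triangle inequality for $(\ell_{ij})$ gives $\dist(U_i,U_j)\to\ell_{ij}$. Hence $M_a$ converges in the box distance to the uniform measure on $(\{1,\dots,k\},(\ell_{ij}))$.
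\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS1} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. \textbf{29} (2013), 969--996.
\bibitem{AGS2} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. \textbf{43} (2015), 339--404.
\bibitem{AC} B.~Andrews and J.~Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.
\bibitem{AX} G.~Antonelli and K.~Xu, \emph{Connected sum of manifolds with spectral Ricci lower bounds}, arXiv:2505.18320.
\bibitem{CMi} F.~Cavalletti and E.~Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. \textbf{226} (2021), 1--137.
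\bibitem{CMo} F.~Cavalletti and A.~Mondino, \emph{Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds}, Invent. Math. \textbf{208} (2017), 803--849.
\bibitem{FS} K.~Funano and T.~Shioya, \emph{Concentration, Ricci curvature, and eigenvalues of Laplacian}, Geom. Funct. Anal. \textbf{23} (2013), 888--936.
\bibitem{GMS} N.~Gigli, A.~Mondino, and G.~Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. (3) \textbf{111} (2015), 1071--1129.
\bibitem{GV} N.~Gigli and S.~Vincini, \emph{Stability of the heat flow under convergence in concentration and consequences}, preprint (2024).
\bibitem{Gr} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, Boston, 2007.
\bibitem{IL} H.~Ishii and P.-L.~Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.
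\bibitem{KOS} D.~Kazukawa, R.~Ozawa, and N.~Suzuki, \emph{Stabilities of rough curvature dimension condition}, J. Math. Soc. Japan \textbf{72} (2020), 541--567.
\bibitem{Kl} B.~Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. \textbf{249} (2017), no.~1180; arXiv:1408.6322.
\bibitem{KSa} K.~Kuwae and Y.~Sakurai, \emph{Lower $N$-weighted Ricci curvature bound with $\varepsilon$-range and displacement convexity of entropies}, arXiv:2009.12986.
\bibitem{KSh} K.~Kuwae and T.~Shioya, \emph{Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry}, Comm. Anal. Geom. \textbf{11} (2003), 599--673.
\bibitem{LV} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. (2) \textbf{169} (2009), 903--991.
\bibitem{MRS} M.~Magnabosco, C.~Rigoni, and G.~Sosa, \emph{Convergence of metric measure spaces satisfying the CD condition for negative values of the dimension parameter}, arXiv:2104.03588.
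\bibitem{Mi} E.~Milman, \emph{Beyond traditional curvature-dimension I: new model spaces for isoperimetric and concentration inequalities in negative dimension}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3605--3637.
\bibitem{Oh1} S.~Ohta, \emph{$(K,N)$-convexity and the curvature-dimension condition for negative $N$}, J. Geom. Anal. \textbf{26} (2016), 2067--2096.
\bibitem{Oh2} S.~Ohta, \emph{Needle decompositions and isoperimetric inequalities in Finsler geometry}, J. Math. Soc. Japan \textbf{70} (2018), 651--693.
\bibitem{Os} S.~Oshima, \emph{Stability of curvature-dimension condition for negative dimensions under concentration topology}, arXiv:2209.03587.
\bibitem{OY} R.~Ozawa and T.~Yokota, \emph{Stability of RCD condition under concentration topology}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper No.~151.
\bibitem{RT} P.~Reiser and F.~Tripaldi, \emph{Surgery and positive Bakry--\'Emery Ricci curvature}, arXiv:2410.18859.
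\bibitem{Sa} Y.~Sakurai, \emph{One dimensional weighted Ricci curvature and displacement convexity of entropies}, arXiv:1706.08225.
\bibitem{Sh} T.~Shioya, \emph{Metric measure geometry}, IRMA Lectures in Mathematics and Theoretical Physics, vol.~25, EMS Publishing House, Z\"urich, 2016.
\bibitem{St} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I, II}, Acta Math. \textbf{196} (2006), 65--131 and 133--177.
\bibitem{Wy1} W.~Wylie, \emph{Sectional curvature for Riemannian manifolds with density}, Geom. Dedicata \textbf{178} (2015), 151--169.
\bibitem{Wy2} W.~Wylie, \emph{A warped product version of the Cheeger--Gromoll splitting theorem}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6661--6681.
\bibitem{WY} W.~Wylie and D.~Yeroshkin, \emph{On the geometry of Riemannian manifolds with density}, arXiv:1602.08000.
\end{thebibliography}
\end{document}
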